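\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{expl}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Td}{\mathbb{T}^{d}}
\newcommand{\Hi}{H^{\infty}}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of well-posedness for fractional order EPDiff]{A short proof of local and global well-posedness for the fractional order EPDiff equation}
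\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider right-invariant Sobolev type metrics of real order $s$ on the group of $H^{\infty}$-diffeomorphisms of $\mathbb{R}^{d}$ or $\mathbb{T}^{d}$. By a theorem of Bauer, Escher and Kolev, their geodesics exist locally if $s\ge\frac12$ and globally if $s>1+\frac d2$. Both statements are derived here from one elementary energy inequality for the momentum. The proof involves no Sobolev completion of the group and no derivative of the symbol of the inertia operator. It also gives global existence at the critical order $s=1+\frac d2$, in every dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Since Arnold's work on ideal fluids~\cite{Arn1966}, many equations of hydrodynamics have been recognized as geodesic equations of right-invariant metrics on diffeomorphism groups. On the full group, the metric with inertia operator $A$ leads to the EPDiff equation
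\begin{equation}\label{eq:EPDiff}
  m_{t}+\nabla_{u}m+(\nabla u)^{t}m+(\dive u)m=0,\qquad m=Au .
\end{equation}
For $A=(1-\Delta)^{s}$ in dimension one, this is Burgers' equation if $s=0$ and the Camassa--Holm equation if $s=1$.

For real $s$, Escher and Kolev~\cite{EK2014,EK2014a} settled local existence for $s\ge\frac12$ and global existence for $s>\frac32$ on the circle. Bauer, Escher and Kolev~\cite{BEK2015} obtained the corresponding theorem on $\Rd$ and $\Td$, with the threshold $1+\frac d2$. The proofs known to us in arbitrary dimension follow Ebin and Marsden~\cite{EM1970}. They show that the conjugated operator $v\mapsto(A(v\circ\ph^{-1}))\circ\ph$ depends smoothly on a diffeomorphism $\ph$ of finite Sobolev regularity. This is achieved
\begin{itemize}
  \item in~\cite{BEK2015} and in the survey~\cite{Kol2017}, by estimating multilinear commutators of every order;
  \item in~\cite{BBCEK2020}, by extending these estimates to pseudo-differential operators, which covers closed manifolds;
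  \item in~\cite{BHM2020}, for the local statement on closed manifolds, by the holomorphic functional calculus of Laplacians with rough coefficients.
\end{itemize}
One then solves an ordinary differential equation on a completion of the group, and returns to smooth diffeomorphisms by a no-loss-no-gain argument. For global existence, \cite{BEK2015} also invokes the completeness of strong right-invariant metrics.

The purpose of this article is to show that all these steps can be dispensed with. We prove the following statement.

\begin{thm}\label{thm:main}
Let $M=\Rd$ or $M=\Td$. Equip the group $\Diff(M)$ of $\Hi$-diffeomorphisms with the right-invariant metric $G^{s}$ whose inertia operator is $(1-\Delta)^{s}$, or any other admissible operator of order $2s$ (Definition~\ref{def:admissible}).
\begin{enumerate}
  \item If $s\ge\frac12$, each $(\ph_{0},v_{0})\in T\Diff(M)$ is the initial value of exactly one non-extendable geodesic $(\ph,v)\in C^{\infty}(J,T\Diff(M))$. Its interval of existence $J\ni0$ is open.
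  \item If $s\ge1+\frac d2$, then $J=\RR$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains the main theorem of~\cite{BEK2015}, namely Theorem~1.1 there, for all inertia operators of the class $\mathcal{E}^{2s}$ used in that article. It goes further in two respects: the symbol need only be measurable, and equality is allowed in~(2). The critical case is known on the circle~\cite{PW2018,BKP2020}. For $d\ge2$ it is part of a conjecture in~\cite{BPV2025}, and we are not aware of an earlier proof; see also the account in~\cite{BHPV2026}.
\end{rem}

The idea is to take $m$ as the unknown. Then $A$ never has to be commuted with anything but other Fourier multipliers, and it enters the estimates only through the relation $\abs{\hat m}\simeq(1+\abs{\xi}^{2})^{s}\abs{\hat u}$. For $s\ge\frac12$ this relation allows us to move all excess derivatives onto the factor with the higher frequency. The result is the inequality
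\begin{equation*}
  \Big\vert\frac{d}{dt}\norm{m}_{H^{k}}^{2}\Big\vert\lesssim\norm{u}_{W}\norm{m}_{H^{k}}^{2},
  \qquad \norm{u}_{W}:=\int(1+\abs{\xi}^{2})^{1/2}\abs{\hat u(\xi)}\,d\xi ,
\end{equation*}
for every integer $k\ge0$. Thus a bound on the single quantity $\norm{u}_{W}$ controls all derivatives. For a short time such a bound follows from the case $k=d$. For $s>1+\frac d2$ it follows for all time from conservation of energy.

The framework is the classical energy method~\cite[Chapter~3]{MB2002}, with a sharp frequency cut-off as in~\cite{FMRR2014}, and the inequality is an elementary relative of the Kato--Ponce estimate~\cite{KP1988}. Eulerian methods have been applied to~\eqref{eq:EPDiff} before: by Chae and Liu~\cite{CL2012} for $s=1$, by Mumford and Michor~\cite{MM2013} for a family of differential operators, and in~\cite{CZ2016,YY2021} for fractional orders in dimension one, using Besov spaces. Energy estimates for the EPDiff momentum also occur in~\cite{CG2026}, in a study of invariant measures. Wirth~\cite{Wir2024} proves convergence of a band-limited discretization on the torus, relying on a no-loss-no-gain result for geodesics. Bounding $\nabla u$ by the conserved energy is the argument for global existence that~\cite{MM2013} credits to Trouv\'e and Younes~\cite{TY2005}. At the critical order we add the logarithmic inequality of Brezis and Gallou\"et~\cite{BG1980}; logarithmic estimates of this type also underlie the results on the circle. What we contribute is the observation that Lemma~\ref{lem:main} holds with no regularity of the symbol, down to $s=\frac12$, and that it carries the whole theorem.

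\medskip
\paragraph{\textbf{Outline of the article.}}
Section~\ref{sec:group} fixes notation, and Section~\ref{sec:EPDiff} reduces the geodesic equation to~\eqref{eq:EPDiff}. Both are standard. The energy inequality is proved in Section~\ref{sec:estimates}. From it we deduce local (Section~\ref{sec:local}) and global (Section~\ref{sec:global}) existence. The cases $M=\Rd$ and $M=\Td$ are treated together throughout.

\section{The group of smooth diffeomorphisms}
\label{sec:group}

\subsection{Sobolev spaces.}

Let $\Td=\Rd/\ZZ^{d}$ and $\hat u(\xi)=\int_{M}e^{-2i\pi x\cdot\xi}u(x)\,dx$. Integrals in $\xi$ are taken over $\Rd$ if $M=\Rd$, and are sums over $\ZZ^{d}$ if $M=\Td$. We put $\jb{\xi}=(1+\abs{\xi}^{2})^{1/2}$ and let $\Lambda$ be the Fourier multiplier with symbol $\jb{\xi}$. The $L^{2}$ inner product is written $(\cdot,\cdot)$. The Sobolev space $H^{q}$ of vector fields $M\to\Rd$ has the inner product $(u,w)_{H^{q}}=(\Lambda^{q}u,\Lambda^{q}w)$, and $\Hi$ is the Fr\'echet space $\bigcap_{q}H^{q}$. Constants implied by $\lesssim$ and $\simeq$ depend only on $d$, on the inertia operator and on the Sobolev indices involved.

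Recall that $\norm{u}_{W}=\norm{\jb{\xi}\hat u}_{L^{1}}$. Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:embedding}
  \norm{u}_{\infty}+\norm{\nabla u}_{\infty}\lesssim\norm{u}_{W}\lesssim\norm{u}_{H^{q}},\qquad q>1+\tfrac d2 .
\end{equation}

\subsection{The Lie group $\Diff(M)$.}

We denote by $\Diff(\Td)$ the group of smooth diffeomorphisms of the torus, and set
\begin{equation*}
  \Diff(\Rd)=\{\id+f;\ f\in\Hi,\ \det(I+df)>0\}.
\end{equation*}
Both are Fr\'echet--Lie groups with Lie algebra $\Hi$, see~\cite{Mil1984,MM2013a}. The next lemma says that they are regular. It is also contained in these references and has nothing to do with the metric; we recall the proof for convenience.

\begin{lem}\label{lem:flow}
Let $J\ni0$ be an open interval, $u\in C^{\infty}(J,\Hi)$ and $\ph_{0}\in\Diff(M)$. There is a unique $\ph\in C^{\infty}(J,\Diff(M))$ with $\ph_{t}=u\circ\ph$ and $\ph(0)=\ph_{0}$.
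\end{lem}

\begin{proof}
By right translation we may take $\ph_{0}=\id$. On the torus we lift everything to $\Rd$. Let $K\subset J$ be a compact interval containing $0$. By~\eqref{eq:embedding}, $u$ and all its derivatives in $(t,x)$ are bounded on $K\times\Rd$. So $u$ has a unique flow $\ph$, which is smooth in $(t,x)$ and consists of diffeomorphisms. Differentiating the flow equation and applying Gronwall's lemma inductively, we see that all derivatives of $\ph$ of positive order are bounded on $K\times\Rd$. By Liouville's formula, $\det d\ph$ has a positive lower bound there.

By the chain rule, any derivative of $\ph_{t}=u\circ\ph$ is a finite sum of terms $b\,(\partial u)\circ\ph$, where $b$ is bounded and $\partial u$ is a derivative of $u$ of order $\ge0$. After a change of variables, each term is bounded in $L^{2}(M)$, uniformly on $K$. Hence $\ph-\id=\int_{0}^{t}u\circ\ph\,d\tau$ and all its time derivatives are bounded in every $H^{k}$, uniformly on $K$. Taylor's formula in $t$ now gives $\ph-\id\in C^{\infty}(J,\Hi)$.
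\end{proof}

\section{The EPDiff equation}
\label{sec:EPDiff}

\subsection{Sobolev type metrics.}

\begin{defn}\label{def:admissible}
An operator $A$ is \emph{admissible of order $2s$} if $\widehat{Au}=a\hat u$, where $a$ is a measurable function with values in the Hermitian $d\times d$ matrices, $a(-\xi)=\overline{a(\xi)}$, and, for some $c\ge1$,
\begin{equation*}
  c^{-1}\jb{\xi}^{2s}I\le a(\xi)\le c\jb{\xi}^{2s}I .
\end{equation*}
\end{defn}

\begin{expl}
The operator $(1-\Delta)^{s}$ is admissible. So is every operator of the class $\mathcal{E}^{2s}$ of~\cite{BEK2015}, whose definition imposes in addition bounds on all derivatives of $a$. The condition $a(-\xi)=\overline{a(\xi)}$ just says that $A$ preserves real vector fields.
\end{expl}

From now on, $A$ is admissible of order $2s\ge1$. It is an $L^{2}$-symmetric isomorphism of $\Hi$, and for $m=Au$ we have
\begin{equation}\label{eq:size}
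  \abs{\hat m(\xi)}\simeq\jb{\xi}^{2s}\abs{\hat u(\xi)},\qquad (m,u)\simeq\norm{u}_{H^{s}}^{2}.
\end{equation}
The associated metric is $G^{s}_{\ph}(v,v)=(Au,u)$, where $u=v\circ\ph^{-1}$.

\subsection{The geodesic equation.}

Define
\begin{equation*}
  L_{u}m:=\nabla_{u}m+(\nabla u)^{t}m+(\dive u)m,\qquad Q(m):=L_{A^{-1}m}\,m .
\end{equation*}
The Leibniz rule and~\eqref{eq:embedding} give $\norm{L_{u}m}_{H^{k}}\lesssim\norm{u}_{H^{k+d+1}}\norm{m}_{H^{k+1}}$ for integers $k\ge0$. So $Q$ is a continuous quadratic map of $\Hi$ into itself. Integration by parts yields, for $u,m,w\in\Hi$,
\begin{gather}
  (L_{u}m,w)=(m,\nabla_{w}u-\nabla_{u}w),\label{eq:duality}\\
  \abs{(\nabla_{u}w,w)}=\tfrac12\abs{((\dive u)w,w)}\lesssim\norm{u}_{W}\norm{w}_{L^{2}}^{2}.\label{eq:transport}
\end{gather}

Geodesics are the critical curves of the energy $\frac12\int G^{s}_{\ph}(\ph_{t},\ph_{t})\,dt$. Let $u=\ph_{t}\circ\ph^{-1}$ and $m=Au$. Consider a variation with $\ph_{\varepsilon}=w\circ\ph$, where $w$ has compact support in time. Every such $w$ occurs, as the variation $(\id+\varepsilon w)\circ\ph$ shows. From $\ph_{t\varepsilon}=\ph_{\varepsilon t}$ we get $u_{\varepsilon}=w_{t}+\nabla_{u}w-\nabla_{w}u$. By~\eqref{eq:duality}, the first variation of the energy is therefore $-\int(m_{t}+L_{u}m,w)\,dt$. Thus $\ph$ is a geodesic if and only if~\eqref{eq:EPDiff} holds. Together with Lemma~\ref{lem:flow}, this shows that geodesics on an open interval $J\ni0$ with initial value $(\ph_{0},v_{0})$ correspond bijectively to solutions $m\in C^{\infty}(J,\Hi)$ of
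\begin{equation}\label{eq:cauchy}
  m_{t}+Q(m)=0,\qquad m(0)=m_{0}:=Au_{0},
\end{equation}
where $u_{0}=v_{0}\circ\ph_{0}^{-1}\in\Hi$. It remains to solve~\eqref{eq:cauchy}.

\section{Estimates for the momentum}
\label{sec:estimates}

The following lemma is the core of the proof.

\begin{lem}\label{lem:main}
For every integer $k\ge0$, every $u\in\Hi$ and $m=Au$,
\begin{equation*}
  \abs{(Q(m),m)_{H^{k}}}\lesssim\norm{u}_{W}\norm{m}_{H^{k}}^{2}.
\end{equation*}
\end{lem}

\begin{proof}
Write $\Lambda^{k}Q(m)=\nabla_{u}\Lambda^{k}m+R$. By~\eqref{eq:transport} with $w=\Lambda^{k}m$, it suffices to show that $\norm{R}_{L^{2}}\lesssim\norm{u}_{W}\norm{m}_{H^{k}}$. With $\zeta=\xi-\eta$ and the bilinear dot product, we have
\begin{multline*}
  \hat R(\xi)=2i\pi\int\Big\{\big(\jb{\xi}^{k}-\jb{\eta}^{k}\big)\big(\hat u(\zeta)\cdot\eta\big)\hat m(\eta)\\
  +\jb{\xi}^{k}\big(\hat u(\zeta)\cdot\hat m(\eta)\big)\zeta+\jb{\xi}^{k}\big(\hat u(\zeta)\cdot\zeta\big)\hat m(\eta)\Big\}\,d\eta .
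\end{multline*}
Let $\mu=\max(\jb{\zeta},\jb{\eta})$. Since $\abs{\jb{\xi}-\jb{\eta}}\le\abs{\zeta}$, we have $\jb{\xi}\le2\mu$ and
\begin{equation*}
  \abs{\jb{\xi}^{k}-\jb{\eta}^{k}}\,\abs{\eta}\le k(2\mu)^{k}\abs{\zeta}.
\end{equation*}
So the integrand is $\lesssim\mu^{k}f(\zeta)\abs{\hat m(\eta)}$, where $f(\xi):=\jb{\xi}\abs{\hat u(\xi)}$. By~\eqref{eq:size}, and because $2s-1\ge0$,
\begin{equation*}
  \abs{\hat m(\eta)}\lesssim\jb{\eta}^{2s-1}f(\eta)\le\mu^{2s-1}f(\eta).
\end{equation*}
With $g(\xi):=\jb{\xi}^{k+2s-1}f(\xi)$, the integrand is therefore bounded by a multiple of
\begin{equation*}
  \mu^{k+2s-1}f(\zeta)f(\eta)\le g(\zeta)f(\eta)+f(\zeta)g(\eta).
\end{equation*}
Hence $\abs{\hat R}\lesssim f*g$, and Young's inequality gives $\norm{R}_{L^{2}}\lesssim\norm{f}_{L^{1}}\norm{g}_{L^{2}}$. Finally, $\norm{f}_{L^{1}}=\norm{u}_{W}$, and $\norm{g}_{L^{2}}\simeq\norm{m}_{H^{k}}$ by~\eqref{eq:size}.
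\end{proof}

Differences need only be estimated in $L^{2}$.

\begin{lem}\label{lem:difference}
For $m,\tilde m\in\Hi$ and $w=m-\tilde m$,
\begin{equation*}
  \abs{(Q(m)-Q(\tilde m),w)}\lesssim\big(\norm{m}_{W}+\norm{\tilde m}_{W}\big)\norm{w}_{L^{2}}^{2}.
\end{equation*}
\end{lem}

\begin{proof}
Let $u=A^{-1}m$ and $z=A^{-1}w$, so that $Q(m)-Q(\tilde m)=L_{u}w+L_{z}\tilde m$. By~\eqref{eq:embedding} and~\eqref{eq:transport},
\begin{equation*}
  \abs{(L_{u}w,w)}\lesssim\norm{u}_{W}\norm{w}_{L^{2}}^{2},\qquad
  \norm{L_{z}\tilde m}_{L^{2}}\lesssim\norm{\tilde m}_{W}\norm{z}_{H^{1}}.
\end{equation*}
Since $2s\ge1$, \eqref{eq:size} gives $\norm{u}_{W}\lesssim\norm{m}_{W}$ and $\norm{z}_{H^{1}}\lesssim\norm{w}_{L^{2}}$.
\end{proof}

\section{Local well-posedness of the geodesic equation}
\label{sec:local}

\subsection{The truncated equation.}

For an integer $N\ge1$, let $V_{N}\subset L^{2}$ be the closed subspace of vector fields whose Fourier transform vanishes for $\abs{\xi}>N$. It lies in $\Hi$, and all Sobolev norms are equivalent on it. The orthogonal projection $P_{N}$ onto $V_{N}$ commutes with $A$ and $\Lambda$, and
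\begin{equation}\label{eq:tail}
  \norm{w-P_{N}w}_{L^{2}}\le N^{-1}\norm{w}_{H^{1}}.
\end{equation}
We approximate~\eqref{eq:cauchy} by the following ordinary differential equation in $V_{N}$:
\begin{equation}\label{eq:truncated}
  \partial_{t}m_{N}+P_{N}Q(m_{N})=0,\qquad m_{N}(0)=P_{N}m_{0}.
\end{equation}

\begin{lem}\label{lem:truncated}
Equation~\eqref{eq:truncated} has a unique solution $m_{N}\in C^{1}(\RR,V_{N})$. With $u_{N}=A^{-1}m_{N}$, and with constants independent of $N$ and $t$,
\begin{align}
  \norm{u_{N}(t)}_{H^{s}}&\lesssim\norm{u_{0}}_{H^{s}},\label{eq:energy}\\
  \Big\vert\frac{d}{dt}\norm{m_{N}}_{H^{k}}^{2}\Big\vert&\lesssim\norm{u_{N}}_{W}\norm{m_{N}}_{H^{k}}^{2},\qquad k=0,1,2,\dotsc\label{eq:growth}
\end{align}
\end{lem}

\begin{proof}
The map $P_{N}Q$ is continuous and quadratic on the Hilbert space $V_{N}$, hence Lipschitz on bounded sets. So there is a unique solution, and it persists as long as it stays bounded. Since $A$ is symmetric and $u_{N}\in V_{N}$, identity~\eqref{eq:duality} gives
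\begin{equation*}
  \frac{d}{dt}(m_{N},u_{N})=-2(L_{u_{N}}m_{N},u_{N})=0 .
\end{equation*}
By~\eqref{eq:size} this proves~\eqref{eq:energy}, and therefore existence for all $t$. In the same way $\frac{d}{dt}\norm{m_{N}}_{H^{k}}^{2}=-2(Q(m_{N}),m_{N})_{H^{k}}$, so~\eqref{eq:growth} is Lemma~\ref{lem:main}.
\end{proof}

\begin{prop}\label{prop:limit}
Let $T>0$ and suppose that
\begin{equation}\label{eq:criterion}
  \sup_{N\ge1}\ \sup_{\abs{t}\le T}\ \norm{u_{N}(t)}_{W}<\infty .
\end{equation}
Then~\eqref{eq:cauchy} has a solution $m\in C^{\infty}([-T,T],\Hi)$.
\end{prop}

\begin{proof}
All bounds below hold for $\abs{t}\le T$, and $C$ is independent of $N$ and $N'$. By~\eqref{eq:growth} and Gronwall's lemma, $m_{N}$ is bounded in every $H^{k}$, uniformly in $N$. The same then holds for $Q(m_{N})$. By~\eqref{eq:tail},
\begin{equation*}
  r_{N}:=\partial_{t}m_{N}+Q(m_{N})=(1-P_{N})Q(m_{N})
\end{equation*}
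satisfies $\norm{r_{N}}_{L^{2}}\le C/N$. Let $N'\ge N$ and $w=m_{N}-m_{N'}$. Lemma~\ref{lem:difference} and~\eqref{eq:tail} give
\begin{equation*}
  \Big\vert\frac{d}{dt}\norm{w}_{L^{2}}^{2}\Big\vert\le C\norm{w}_{L^{2}}^{2}+CN^{-2},\qquad\norm{w(0)}_{L^{2}}\le C/N,
\end{equation*}
whence $\norm{w}_{L^{2}}\le C/N$. Since $\norm{w}_{H^{k}}^{2}\le\norm{w}_{L^{2}}\norm{w}_{H^{2k}}$, the sequence $m_{N}$ is Cauchy in $C([-T,T],H^{k})$ for every $k$. Its limit $m\in C([-T,T],\Hi)$ satisfies
\begin{equation*}
  m(t)=m_{0}-\int_{0}^{t}Q(m(\tau))\,d\tau .
\end{equation*}
As $Q$ is continuous and quadratic on $\Hi$, this identity shows that $m$ is of class $C^{j+1}$ whenever it is of class $C^{j}$. So $m$ is a smooth solution.
\end{proof}

\subsection{Local well-posedness.}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Let $y=1+\norm{m_{N}}_{H^{d}}^{2}$ and $Y=1+\norm{m_{0}}_{H^{d}}^{2}$, so that $y(0)\le Y$. By~\eqref{eq:embedding} and~\eqref{eq:size},
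\begin{equation*}
  \norm{u_{N}}_{W}\lesssim\norm{u_{N}}_{H^{d+1}}\lesssim y^{1/2}.
\end{equation*}
Thus~\eqref{eq:growth} with $k=d$ gives $\abs{y'}\lesssim y^{3/2}$. In other words, $\abs{(y^{-1/2})'}\le C$ with $C$ independent of $N$. It follows that $y\le4Y$ for $\abs{t}\le T:=(2C\sqrt{Y})^{-1}$. So~\eqref{eq:criterion} holds, and Proposition~\ref{prop:limit} provides a solution on $[-T,T]$.

Two solutions which agree at one time agree on their common interval, by Lemma~\ref{lem:difference} and Gronwall's lemma. Hence all solutions of~\eqref{eq:cauchy} are restrictions of a single non-extendable one, defined on an interval $J\ni0$. If $J$ contained one of its endpoints, local existence at that time would extend the solution. So $J$ is open. By Section~\ref{sec:EPDiff}, the corresponding curve $(\ph,\ph_{t})$ is the unique non-extendable geodesic through $(\ph_{0},v_{0})$.
\end{proof}

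\section{Global well-posedness}
\label{sec:global}

By Proposition~\ref{prop:limit}, it is enough to verify~\eqref{eq:criterion} for every $T>0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2) for $s>1+\frac d2$]
By~\eqref{eq:embedding} and~\eqref{eq:energy},
\begin{equation*}
  \norm{u_{N}(t)}_{W}\lesssim\norm{u_{N}(t)}_{H^{s}}\lesssim\norm{u_{0}}_{H^{s}}\qquad\text{for all $N$ and $t$.}\qedhere
\end{equation*}
\end{proof}

This completes the proof of the theorem of Bauer, Escher and Kolev. The critical order needs one more application of the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2) for $s=1+\frac d2$]
For $\rho\ge2$ we split the integral defining $\norm{u}_{W}$ at $\abs{\xi}=\rho$, as in~\cite{BG1980}:
\begin{align*}
  \norm{u}_{W}&\le\norm{u}_{H^{s}}\Big(\int_{\abs{\xi}\le\rho}\jb{\xi}^{-d}\,d\xi\Big)^{1/2}+\norm{u}_{H^{s+1}}\Big(\int_{\abs{\xi}>\rho}\jb{\xi}^{-d-2}\,d\xi\Big)^{1/2}\\
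  &\lesssim\norm{u}_{H^{s}}\sqrt{\log\rho}+\rho^{-1}\norm{u}_{H^{s+1}}.
\end{align*}
Take $u=u_{N}$ and $\rho=e+\norm{m_{N}}_{L^{2}}^{2}$, and put $y=\log\rho\ge1$. Since $s+1\le2s$, we have $\norm{u_{N}}_{H^{s+1}}\lesssim\norm{m_{N}}_{L^{2}}\le\rho$. With~\eqref{eq:energy} we obtain
\begin{equation*}
  \norm{u_{N}}_{W}\le C\sqrt{y},
\end{equation*}
where $C$ depends on $u_{0}$ but not on $N$ or $t$. Now~\eqref{eq:growth} with $k=0$ gives $\abs{y'}\le C\sqrt{y}$, that is, $\abs{(\sqrt{y})'}\le C/2$. Moreover $y(0)\le\log(e+\norm{m_{0}}_{L^{2}}^{2})$. Hence $\norm{u_{N}(t)}_{W}\le C(1+\abs{t})$, and~\eqref{eq:criterion} holds for every $T$.
\end{proof}

\begin{rem}
The proof also gives continuous dependence on the data. All our bounds depend only on $T$ and on upper bounds for Sobolev norms of $m_{0}$. So if a sequence of initial momenta converges in $\Hi$, the solutions exist on a common interval $[-T,T]$, with $T$ arbitrary when $s\ge1+\frac d2$, and are bounded there in every $H^{k}$. They converge in $L^{2}$ by Lemma~\ref{lem:difference}, and then in $C([-T,T],\Hi)$ by interpolation.
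\end{rem}

\section{Conclusions and Outlook}
\label{sec:conclusion}

Existence, uniqueness and completeness of smooth geodesics have been obtained from the size of the symbol alone. The two thresholds have simple origins. The condition $s\ge\frac12$ lets $A^{-1}$ absorb the derivative of $u$ in $L_{u}m$, and the condition $s\ge1+\frac d2$ lets the energy control $\norm{u}_{W}$, up to the square root of a logarithm.

The article~\cite{BEK2015} contains further results, namely the smoothness of the metric and of the spray on the Sobolev completions of the group, and the existence of geodesics in these completions. They are of independent interest, but they are not part of its main theorem, and we neither use nor reprove them.

Below the critical order, solutions can break down for the homogeneous operators $(-\Delta)^{s}$ on $\Rd$ with $1\le s<1+\frac d2$, as shown in~\cite{BPV2025,BHPV2026}. These operators are not admissible in our sense. It would be interesting to know whether breakdown occurs for $(1-\Delta)^{s}$ throughout the range $\frac12\le s<1+\frac d2$, which would make Theorem~\ref{thm:main}\,(2) sharp.

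\end{document}
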